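\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm*}{Main theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DA}{\mathbb{DA}}
\newcommand{\ov}{\overline}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\id}{id}
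\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\title{The localization spectral sequence for mixed extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dupont and Juteau lifted Petersen's spectral sequence to a Postnikov system for the extension by zero of a motivic sheaf from an open stratum. They proposed to study extensions that mix $j_!$ and $j_*$ according to the strata. We construct a functorial Postnikov system for every such extension, with no assumption on the stratification or on the sheaf. Its terms are indexed by the chains of strata along which the two kinds of extension alternate, and their multiplicities are optimal for every poset. When the closures of strata are smooth, we obtain a canonical minimal system for the constant sheaf, and we compute it explicitly if their intersections are smooth too. This removes the exactness hypothesis from Dupont's spectral sequence for algebraic bi-arrangements.
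\end{abstract}

\maketitle

\section*{Introduction}

Let $j:U\hookrightarrow X$ be an open immersion and let $i$ be the complementary closed immersion. A sheaf $\F$ on $X$ sits in two localization triangles:
\begin{equation}\label{eq:loc}
j_!j^*\F\longrightarrow \F\longrightarrow i_*i^*\F\stackrel{+1}{\longrightarrow}\qquad\text{and}\qquad i_*i^!\F\longrightarrow \F\longrightarrow j_*j^*\F\stackrel{+1}{\longrightarrow}.
\end{equation}
The first one computes cohomology relative to the boundary, and the second one computes cohomology with the boundary removed.

Now let $X$ be stratified, with a dense open stratum $j:X_0\hookrightarrow X$, and let $P$ be the poset of the other strata. Petersen \cite{petersen} generalized the first triangle to a spectral sequence that involves the closures of strata and the cohomology of intervals in $P$. Dupont and Juteau \cite{DJ} lifted it to the category $\DA_X$ of \'etale motives. They construct a functorial Postnikov system for $j_!j^*\F$ whose graded objects are sums of terms $(i_{\ov S})_*(i_{\ov S})^*\F\otimes C^\bullet(S)$, where $C^\bullet(S)$ is a poset cochain complex. They also treat $j_*j^*\F$, for constructible $\F$ in characteristic zero. Other categorical forms of inclusion-exclusion are due to Das and Howe \cite{dashowe}, who allow the poset to vary in a family, and to Ayala, Mazel-Gee and Rozenblyum \cite[\S 1.10]{AMR}, who work in stratified stable $\infty$-categories.

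In the study of periods one needs both triangles at once, because the poles of a differential form are removed while the boundary of a domain of integration gives relative cohomology \cite{goncharov,dupont}. The relevant datum is a \emph{coloring} $\chi$, that is, a partition $P=P_!\sqcup P_*$. It defines a \emph{mixed extension} functor $j_\chi$, which extends by $j_!$ across the strata of $P_!$ and by $j_*$ across those of $P_*$. Dupont and Juteau name this setting as a motivation for their work and leave it open. The closest earlier result that we know is Dupont's spectral sequence \cite[Theorem 1.3]{dupont}. It applies to the constant sheaf, to arrangements of hypersurfaces, and to the colorings that he calls \emph{exact}.

In this article we treat all stratifications, all colorings and all motivic sheaves. For $S\in P$ we set
\begin{equation}\label{eq:e}
e_S=(i_{\ov S})_*(i_{\ov S})^*\quad\text{if } S\in P_!\ ,\qquad e_S=(i_{\ov S})_*(i_{\ov S})^!\quad\text{if } S\in P_*\ .
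\end{equation}
A chain $w=(S_1<\cdots<S_m)$ in $P$, possibly empty, is \emph{alternating} if consecutive elements have different colors. For $S<T$, consider the elements of the open interval $(S,T)$ that have the color of $T$. We attach to this poset a complex $C(S,T)$ which computes, up to a shift, its reduced cohomology if $T\in P_!$ and its reduced homology if $T\in P_*$. Our main result is the following (see Theorems \ref{thm:main}, \ref{thm:funct} and \ref{thm:optimal}).

\begin{mainthm*}
For every coloring $\chi$ and every $\F\in\DA_X$, the object $j_\chi j^*\F$ has a finite Postnikov system whose graded objects are direct sums of the objects
$$e_{S_m}\cdots e_{S_2}e_{S_1}\F\otimes C(X_0,S_1)\otimes C(S_1,S_2)\otimes\cdots\otimes C(S_{m-1},S_m)\ ,$$
each alternating chain $S_1<\cdots<S_m$ occurring once. It is functorial in $\F$ and with respect to colored morphisms of stratified schemes. For every finite colored poset, there is a stratified affine space on which none of these multiplicities can be lowered.
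\end{mainthm*}

If there is only one color, then alternating chains have at most one element. For $P=P_!$ we recover the main theorem of \cite{DJ}. For $P=P_*$ we get its dual version for all $\F$ and over any base, as predicted in \cite[Remark 3.10]{DJ}. With two colors the system is obtained by successive refinements, and we compute the connecting morphisms at each step.

Under smoothness assumptions, the terms can be regrouped according to the last stratum of the chain. We write $c(S)$ for the codimension of $S$, and state the result here with rational coefficients (see Theorems \ref{thm:smooth} and \ref{thm:clean}).

\begin{thm*}
Assume that the closures of strata are smooth and connected over a field. Then $j_\chi\Q$ has a unique Postnikov system with graded objects of the form
$$G^k=\bigoplus_{q-p=k}\ \bigoplus_{c(S)=p+q}(i_{\ov S})_*\Q(-p)[-2p]\otimes A^S_{p,q}\ ,$$
where the $A^S_{p,q}$ are perfect complexes of vector spaces. Its connecting morphisms are sums of Gysin and restriction morphisms, tensored with morphisms $d'$ and $d''$ between these complexes. If the intersections of closures are smooth, then $A^S_{p,q}$, $d'$ and $d''$ are given by explicit formulas in terms of the colored poset and the codimensions.
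\end{thm*}

The last hypothesis cannot be dropped (Remark \ref{rem:tangent}). For a bi-arrangement, the complexes $A^S_{p,q}$ form a derived version of Dupont's Orlik--Solomon bi-complex. We show that exactness amounts to their being concentrated in degree $q-p$, and that his spectral sequence and its degeneration extend to the non-exact case.

The main difficulty is that $*$-restrictions and $!$-restrictions do not commute, so that the functors $e_S$ do not form a diagram over $P$. We replace them with projections onto categories defined by conditions on stalks or costalks. These projections form two diagrams, one for each color, to which the method of \cite{DJ} applies. Each projection is then expressed through those of the opposite color on a smaller closed subscheme, and this recursion produces the alternating chains.

\subsection*{Perspectives}
As in \cite{DJ}, we only prove functoriality for morphisms that induce isomorphisms of posets. Our criterion for exactness is homological, and it would be useful to have a structural one, as asked for in \cite{dupont}.

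\subsection*{Outline}
In \S\ref{sec:poset} we recall how poset (co)homology computes finite limits. In \S\ref{sec:mixed} we introduce mixed extensions and the projections mentioned above. The Postnikov system is constructed in \S\ref{sec:main}. In \S\ref{sec:smooth} we study the smooth case and prove optimality, and in \S\ref{sec:bi} we turn to bi-arrangements.

\section{Poset (co)homology}\label{sec:poset}

This section contains no new result. We fix a commutative ring $\K$ and a $\K$-linear stable $\infty$-category $\CC$, so that objects of $\CC$ can be tensored with perfect complexes of $\K$-modules.

\subsection{Postnikov systems}
A \emph{Postnikov system} for $M\in\CC$ is a diagram $\cdots\to F^{k+1}\to F^k\to\cdots$ with $F^k=0$ for $k\gg0$ and $F^k=M$ for $k\ll0$. Its graded objects are $G^k=\cofib(F^{k+1}\to F^k)$, and its connecting morphisms are the composites $G^k\to F^{k+1}[1]\to G^{k+1}[1]$. Formulas for connecting morphisms are given up to a sign depending only on $k$, which can be absorbed in the identification of the graded objects.

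Any finite totally ordered set may serve as the set of indices. If every $G^k$ has a Postnikov system, then the objects $F^k\times_{G^k}F^lG^k$ form a Postnikov system for $M$. It is indexed by the pairs $(k,l)$ in lexicographic order and has graded objects $G^lG^k$. We call it the \emph{refinement} of the original system.

\subsection{The complexes and the connecting maps}
Let $Q$ be a finite poset and let $\hat Q=\{\hat0\}\cup Q$ be obtained by adding a least element. For $x\in Q$, let $C^n_Q(x)$ be the free $\K$-module on the chains $[x_1<\cdots<x_n=x]$ in $Q$. The differential is the sum of all ways of inserting a new element just before some $x_i$, with sign $(-1)^{i-1}$. Thus $H^n(C^\bullet_Q(x))=\widetilde H^{n-2}(Q_{<x})$. We set $C^\bullet_Q(\hat0)=\K$, spanned by the empty chain.

If $y$ covers $x$ in $\hat Q$, then appending $y$ with the sign $(-1)^n$ is a morphism $b_x^y:C^\bullet_Q(x)\to C^\bullet_Q(y)[1]$. We denote by $C_\bullet^Q(x)$ the dual complex, which lies in nonpositive cohomological degrees, and by $b_x^y:C^Q_\bullet(y)\to C^Q_\bullet(x)[1]$ the transpose.

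\subsection{Finite limits}
Let $\sigma:\hat Q\to\mathbb Z$ be strictly increasing, with $\sigma(\hat0)=0$. The next statement is the augmented form of \cite[Proposition 2.20]{DJ}, together with its dual. We recall the argument.

\begin{prop}\label{prop:limit}
\phantom{}
\begin{enumerate}[1)]
\item For $D:\hat Q\to\CC$, the object $\fib(D(\hat0)\to\lim_QD)$ has a Postnikov system, functorial in $D$, with $F^1=\lim_QD[-1]$ and
$$G^k=\bigoplus_{\sigma(x)=k}D(x)\otimes C^\bullet_Q(x)\ .$$
\item For $D:\hat Q^{\mathrm{op}}\to\CC$, the object $\cofib(\colim_{Q^{\mathrm{op}}}D\to D(\hat0))$ has a Postnikov system, functorial in $D$, with $F^0=D(\hat0)$ and
$$G^{-k}=\bigoplus_{\sigma(x)=k}D(x)\otimes C_\bullet^Q(x)\ .$$
\end{enumerate}
In both cases, for $\sigma(y)=\sigma(x)+1$, the component of the connecting morphism indexed by $x$ and $y$ is $D(x<y)\otimes b_x^y$ if $x<y$, and zero otherwise.
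\end{prop}

\begin{proof}
Write $\phi(D)=\fib(D(\hat0)\to\lim_QD)$. Let $D^k\to D$ be the extension by zero of the restriction of $D$ to $\{\sigma\geq k\}$, and set $F^k=\phi(D^k)$. Since $\{\sigma=k\}$ is an antichain, $D^k/D^{k+1}$ is the sum of the diagrams $D(x)\otimes\K_x$, where $\K_x$ has value $\K$ at $x$ and zero elsewhere. The component $D(x)\otimes\K_x\to D(y)\otimes\K_y[1]$ of the connecting morphism can be computed on the subquotient of $D$ supported on $\{x,y\}$. It vanishes if $x$ and $y$ are incomparable. If $x<y$, it is the tensor product of $D(x<y)$ with the class of the constant diagram $\K$ on $\{x,y\}$.

The functor $\phi$ is a finite limit, so it commutes with tensoring by an object of $\CC$. This reduces us to diagrams $E$ of $\K$-modules. For those, $\phi(E)$ is the standard complex whose term of degree $n$ is $\prod_{x_1<\cdots<x_n}E(x_n)$. The part of its differential that preserves the last element gives the complexes $C^\bullet_Q(x)$, and the remaining part gives the maps $b_x^y$. This proves 1), and 2) is 1) in the category $\CC^{\mathrm{op}}$.
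\end{proof}

When $\hat Q$ is a Boolean lattice and $\sigma$ is the rank, we get the usual filtration of the total fiber of a cube. Its graded objects are the sums of the $D(x)[-\sigma(x)]$, and its connecting morphisms are the signed sums of the edges.

\section{Mixed extensions}\label{sec:mixed}

\subsection{Categories of motives}
We work with an assignment $X\mapsto\D(X)$ of $\K$-linear stable $\infty$-categories that has the following properties.
\begin{enumerate}[1)]
\item A morphism $f$ gives adjoint $\K$-linear functors $(f^*,f_*)$, and an immersion $i$ gives adjoint functors $(i_!,i^!)$. They are compatible with composition and satisfy base change: $i^!f_*\simeq f'_*i'^!$.
\item For a closed immersion $i$ with open complement $j$, we have $i_!=i_*$ and $j^!=j^*$. The functors $i_*$, $j_!$, $j_*$ are fully faithful, and \eqref{eq:loc} are fiber sequences.
\end{enumerate}
These properties can be checked in homotopy categories. They hold for the $\infty$-categories underlying the model categories that define $\DA_X$ \cite{ayoub,CD}, and for derived categories of sheaves on topological spaces. As far as immersions are concerned, they are stable under passing to opposite categories and exchanging $*$ and $!$. This is what we mean by ``dually''; Verdier duality is never used.

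\subsection{Stratifications and colorings}
A \emph{stratification} of $X$ is a finite partition into nonempty locally closed subschemes such that the closure of each stratum is a union of strata. We assume that there is a dense open stratum $j:X_0\hookrightarrow X$. The strata form a poset $\hat P=\{X_0\}\cup P$, where $S\leq T$ means $T\subset\ov S$. We write $i_S$ and $i_{\ov S}$ for the immersions of $S$ and $\ov S$ into $X$.

By \eqref{eq:loc}, every $\F\in\D(X)$ is an iterated extension of the objects $(i_S)_!i_S^*\F$, and also of the objects $(i_S)_*i_S^!\F$. Hence both families $(i_S^*)$ and $(i_S^!)$ are conservative, and
\begin{equation}\label{eq:map}
\map(\F,\G)\ \text{ is an iterated extension of the complexes }\ \map(i_S^*\F,i_S^!\G),\quad S\in\hat P .
\end{equation}

We fix a coloring $\chi$, that is, a partition $P=P_!\sqcup P_*$.

\begin{lem}\label{lem:jchi}
The functor $j^*$ is an equivalence from the full subcategory
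$$\{\G\in\D(X)\ :\ i_T^*\G=0\text{ for }T\in P_!\ ,\ \ i_S^!\G=0\text{ for }S\in P_*\}$$
to $\D(X_0)$.
\end{lem}

\begin{proof}
For two objects of this subcategory, only the term $S=X_0$ survives in \eqref{eq:map}. So $j^*$ is fully faithful. To extend an object of $\D(X_0)$, add the strata one at a time in increasing order, using extension by zero for those of $P_!$ and direct image for those of $P_*$.
\end{proof}

\begin{defi}
The \emph{mixed extension} $j_\chi:\D(X_0)\to\D(X)$ is the inverse of this equivalence.
\end{defi}

\subsection{A cubical model}
We first give a Postnikov system which is explicit but highly redundant. Fix a total order $\prec$ on $P$ that refines $<$. For a subset $I=\{S_1\prec\cdots\prec S_m\}$ of $P$ and for $S\in P$, we set
$$e_I=e_{S_m}\cdots e_{S_1}\ ,\qquad n(I)=|I\cap P_!|-|I\cap P_*|\ ,\qquad \mathrm{sgn}(I,S)=(-1)^{|\{U\in I\,:\,U\prec S\}|}\ ,$$
with $e_S$ as in \eqref{eq:e}. The units $\id\to e_S$ for $S\in P_!$ and the counits $e_S\to\id$ for $S\in P_*$ compose horizontally to a cube of functors with vertices $e_I$. Each edge either adds an element of $P_!$ to $I$ or removes an element of $P_*$ from $I$.

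\begin{prop}\label{prop:cube}
The object $j_\chi j^*\F$ is the total fiber of the cube $(e_I\F)_{I\subset P}$, shifted by $|P_*|$. It therefore has a Postnikov system with $G^k=\bigoplus_{n(I)=k}e_I\F[-k]$, whose connecting morphisms are the sums of the edges with the signs $\mathrm{sgn}(I,S)$.
\end{prop}

\begin{proof}
Set $J_S=\fib(\id\to e_S)$ for $S\in P_!$ and $J_S=\cofib(e_S\to\id)$ for $S\in P_*$. The shifted total fiber is the composite of the $J_S$ in the order $\prec$. The functor $J_S$ forces the vanishing condition of Lemma \ref{lem:jchi} at $S$. It does not change the restriction to the open set $X\setminus\ov S$, which contains $X_0$ and all the strata $U\prec S$. The composite thus satisfies all the vanishing conditions and restricts to $j^*\F$ on $X_0$.
\end{proof}

\subsection{Projections attached to a set of strata}
For any subset $Q\subset\hat P$ we consider the full stable subcategories
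$$\D^*(Q)=\{\F\ :\ i_S^*\F=0\text{ for }S\notin Q\}\ ,\qquad \D^!(Q)=\{\F\ :\ i_S^!\F=0\text{ for }S\notin Q\}\ .$$
If the union of the strata of $Q$ is closed, then both consist of the objects that vanish on its complement. By \eqref{eq:map} we have
\begin{equation}\label{eq:orth}
\map(\D^*(Q),\D^!(R))=0\quad\text{if }Q\cap R=\varnothing\ .
\end{equation}
The next lemma is the gluing theorem \cite[1.4.10]{BBD} for degenerate t-structures.

\begin{lem}\label{lem:sod}
If $\hat P=Q\sqcup R$, then every $\F\in\D(X)$ sits in a unique fiber sequence
$$\Gamma_Q\F\longrightarrow\F\longrightarrow\Lambda_R\F$$
with $\Gamma_Q\F\in\D^*(Q)$ and $\Lambda_R\F\in\D^!(R)$. The functor $\Gamma_Q$ is right adjoint to the inclusion of $\D^*(Q)$, and $\Lambda_R$ is left adjoint to the inclusion of $\D^!(R)$.
\end{lem}

\begin{proof}
By \eqref{eq:orth} it is enough to prove existence, which we do by induction on the number of strata. Let $Z$ be a closed stratum, let $u$ be the inclusion of its complement, and let $\F'\to u^*\F\to\F''$ be the sequence given by induction. If $Z\in R$ we take $u_!\F'\to\F$ and its cofiber. If $Z\in Q$ we take $\F\to u_*\F''$ and its fiber.
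\end{proof}

Note that $i_T^*\F\to i_T^*\Lambda_R\F$ is an isomorphism for $T\in R$, and that $i_S^!\Gamma_Q\F\to i_S^!\F$ is an isomorphism for $S\in Q$. For $T\in P_!$ and $S\in P_*$ we have $e_T=\Lambda_{P_{\geq T}}$ and $e_S=\Gamma_{P_{\geq S}}$, and we introduce the variants
$$\Lambda_T=\Lambda_{(P_!)_{\geq T}}\ ,\qquad\Gamma_S=\Gamma_{(P_*)_{\geq S}}\ .$$
We also put $\Lambda_{X_0}=\Gamma_{X_0}=\id$. The subcategories onto which these functors project decrease as the stratum increases. Hence $T\mapsto\Lambda_T\F$ is a diagram on $\{X_0\}\cup P_!$, and $S\mapsto\Gamma_S\F$ is a diagram on the opposite of $\{X_0\}\cup P_*$. We denote their transition morphisms by $\rho$ and $\gamma$ respectively. Recall that a \emph{cosieve} in a poset is an upward closed subset.

\begin{lem}\label{lem:descent}
For cosieves $R$ in $P_!$ and $Q$ in $P_*$, the natural morphisms
$$\Lambda_R\F\longrightarrow\lim_{T\in R}\Lambda_T\F\qquad\text{and}\qquad\colim_{S\in Q^{\mathrm{op}}}\Gamma_S\F\longrightarrow\Gamma_Q\F$$
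are isomorphisms.
\end{lem}

\begin{proof}
We treat the first one, the second being dual. Its fiber lies in $\D^!(R)$. By \eqref{eq:orth}, it suffices to show that the fiber is killed by $i_U^*$ for all $U\in R$.

If $T\not\leq U$ then $i_U^*\Lambda_T\F=0$, since $\Lambda_T\F$ vanishes outside $\ov T$. If $T\leq U$ then $i_U^*\Lambda_R\F\to i_U^*\Lambda_T\F$ is an isomorphism, both sides being $i_U^*\F$. The diagram $T\mapsto i_U^*\Lambda_T\F$ is therefore the right Kan extension of the constant diagram $i_U^*\Lambda_R\F$ on $R_{\leq U}$. This poset has a greatest element, so its nerve is contractible and the limit is $i_U^*\Lambda_R\F$.
\end{proof}

Let $Q$ and $R$ be as in the lemma. By \eqref{eq:orth}, the composite $\Gamma_Q\F\to\F\to\Lambda_R\F$ has an essentially unique nullhomotopy. We may thus define
$$J_{Q,R}\F=\cofib\big(\Gamma_Q\F\longrightarrow\fib(\F\to\Lambda_R\F)\big)\ .$$
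The following identities drive our recursion.

\begin{lem}\label{lem:recursion}
For $T\in P_!$ and $S\in P_*$ we have natural isomorphisms
$$j_\chi j^*\simeq J_{P_*,P_!}\ ,\qquad\Lambda_T\simeq J_{(P_*)_{>T},\varnothing}\circ e_T\ ,\qquad\Gamma_S\simeq J_{\varnothing,(P_!)_{>S}}\circ e_S\ .$$
\end{lem}

\begin{proof}
Consider the morphism $\Gamma_{P_*}\F\to\fib(\F\to\Lambda_{P_!}\F)$. For $U\in P_!$, both sides are killed by $i_U^*$. For $U\in P_*$, the functor $i_U^!$ turns it into the identity of $i_U^!\F$. Its restriction to $X_0$ is $0\to j^*\F$. This gives the first isomorphism.

For the second one, let $Q=(P_*)_{>T}$ and let $M$ be the cofiber of $\Gamma_Qe_T\F\to e_T\F$. It vanishes outside $\ov T$ and is killed by $i_U^!$ for $U\in Q$, so it lies in $\D^!((P_!)_{\geq T})$. The fiber of $\F\to M$ is an extension of $\Gamma_Qe_T\F$ by $\fib(\F\to e_T\F)$, and both are killed by $i_U^*$ for $U\in(P_!)_{\geq T}$. Lemma \ref{lem:sod} then gives $M\simeq\Lambda_T\F$. The third isomorphism is dual.
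\end{proof}

\section{The main theorem}\label{sec:main}

We fix a strictly increasing map $\sigma:\hat P\to\mathbb Z$ with $\sigma(X_0)=0$. We set $\tau(S)=\sigma(S)$ for $S\in P_!$ and $\tau(S)=-\sigma(S)$ for $S\in P_*$.

\subsection{The elementary step}

\begin{prop}\label{prop:step}
Let $Q$ and $R$ be cosieves in $P_*$ and $P_!$. Then $J_{Q,R}\F$ has a Postnikov system, functorial in $\F$, with $G^0=\F$ and, for $k>0$,
$$G^k=\bigoplus_{T\in R,\ \sigma(T)=k}\Lambda_T\F\otimes C^\bullet_R(T)\ ,\qquad G^{-k}=\bigoplus_{S\in Q,\ \sigma(S)=k}\Gamma_S\F\otimes C_\bullet^Q(S)\ .$$
For $k\geq0$, the components of $G^k\to G^{k+1}[1]$ are $\rho\otimes b_T^{T'}$ for $T<T'$, and those of $G^{-k-1}\to G^{-k}[1]$ are $\gamma\otimes b_S^{S'}$ for $S<S'$. The components indexed by incomparable strata vanish.
\end{prop}

\begin{proof}
Let $M=\fib(\F\to\Lambda_R\F)$ and $M'=\cofib(\Gamma_Q\F\to\F)$. By Lemma \ref{lem:descent} and Proposition \ref{prop:limit}, $M$ has a Postnikov system in indices $\geq0$ with $F^1M=\Lambda_R\F[-1]$, and $M'$ has one in indices $\leq0$ with $F^0M'=\F$. They have the announced graded objects and connecting morphisms. Writing $J=J_{Q,R}\F$, we have a fiber sequence $\Lambda_R\F[-1]\to J\to M'$ and an isomorphism $J\times_{M'}\F\simeq M$. We set $F^kJ=F^kM$ for $k\geq0$ and $F^kJ=J\times_{M'}F^kM'$ for $k\leq0$.
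\end{proof}

\subsection{The main theorem}
For $S<T$ in $\hat P$ we define
$$C(S,T)=C^\bullet_{(P_!)_{>S}}(T)\quad\text{if }T\in P_!\ ,\qquad C(S,T)=C_\bullet^{(P_*)_{>S}}(T)\quad\text{if }T\in P_*\ .$$
For an alternating chain $w=(S_1<\cdots<S_m)$ we put $S_0=X_0$ and
$$e_w=e_{S_m}\cdots e_{S_1}\ ,\qquad C(w)=\bigotimes_{r=1}^mC(S_{r-1},S_r)\ ,\qquad t(w)=(\tau(S_1),\ldots,\tau(S_m),0,0,\ldots)\ .$$
We order the sequences $t(w)$ lexicographically.

\begin{thm}\label{thm:main}
Let $\F\in\D(X)$.
\begin{enumerate}[1)]
\item The object $j_\chi j^*\F$ has a Postnikov system $\Pi(\F)$, indexed by the sequences $t(w)$, whose graded objects are
$$G^t=\bigoplus_{t(w)=t}e_w\F\otimes C(w)\ .$$
\item It is the iterated refinement of the Postnikov systems of Proposition \ref{prop:step} for the objects $J_{Q,R}e_w\F\otimes C(w)$, where $Q\sqcup R$ is the set of strata that can be appended to $w$ to form an alternating chain.
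\item It is functorial in $\F$.
\end{enumerate}
\end{thm}

\begin{proof}
The pair $(Q,R)$ attached to $w$ is $(P_*,P_!)$ if $w$ is empty. It is $((P_*)_{>S_m},\varnothing)$ if $S_m\in P_!$, and $(\varnothing,(P_!)_{>S_m})$ if $S_m\in P_*$. Let $M_w=J_{Q,R}e_w\F\otimes C(w)$. By Lemma \ref{lem:recursion} we have $M_\varnothing\simeq j_\chi j^*\F$ and, for $T\in R$ and $S\in Q$,
$$\Lambda_Te_w\F\otimes C(w)\otimes C^\bullet_R(T)\simeq M_{(w,T)}\ ,\qquad\Gamma_Se_w\F\otimes C(w)\otimes C_\bullet^Q(S)\simeq M_{(w,S)}\ .$$
Proposition \ref{prop:step} thus gives a Postnikov system for $M_w$ with
$$G^0M_w=e_w\F\otimes C(w)\qquad\text{and}\qquad G^kM_w=\bigoplus_{U\in Q\sqcup R,\ \tau(U)=k}M_{(w,U)}\quad\text{for }k\neq0\ .$$
Start with the system for $M_\varnothing$. Refine it using the systems for the chains with one element, then those for the chains with two elements, and so on. The process stops because $P$ is finite. The term $e_w\F\otimes C(w)$ is reached through the successive indices $\tau(S_1),\ldots,\tau(S_m),0$, so its final index is $t(w)$. Every step is functorial in $\F$.
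\end{proof}

\begin{rem}
If $P=P_!$, then $\Lambda_T=e_T$ and no refinement takes place. We get \cite[Theorem 3.3]{DJ}, with its connecting morphisms. If $P=P_*$, we get \cite[Theorem 3.9]{DJ} without its assumptions on $\F$ and on the base.
\end{rem}

\begin{rem}
Let $X$ be a plane with two lines $L\in P_!$ and $M\in P_*$ that meet at a point $o\in P_!$. The complex $C(X_0,o)$ is acyclic. The four remaining terms are, in order, $e_M\F[1]$, $e_oe_M\F$, $\F$ and $e_L\F[-1]$. The second one is a $*$-restriction of a $!$-restriction, and has no counterpart when there is a single color.
\end{rem}

\subsection{Functoriality}

\begin{defi}
Let $X$ and $X'$ be stratified schemes with colorings. A \emph{colored morphism} is a pair $(\alpha,f)$, where $\alpha:\hat P\to\hat P'$ is an isomorphism of colored posets and $f:X\to X'$ is a morphism such that
$$f(\ov T)\subset\ov{\alpha(T)}\quad\text{for }T\in P_!\ ,\qquad f^{-1}\big(\ov{\alpha(S)}\big)\subset\ov S\quad\text{for }S\in P_*\ .$$
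\end{defi}

For $P=P_!$ these are the stratified morphisms of \cite{DJ}. We use the map $\sigma\circ\alpha^{-1}$ on $\hat P'$. For every $S\in P$ there is a unique morphism $f^*e_{\alpha(S)}\to e_Sf^*$ compatible with the units or counits. By composition we get morphisms $\eta_w:f^*e_{\alpha(w)}\to e_wf^*$.

\begin{thm}\label{thm:funct}
A colored morphism induces morphisms of Postnikov systems $f^*\Pi(\F')\to\Pi(f^*\F')$, or equivalently $\Pi(\F')\to f_*\Pi(f^*\F')$. They are functorial in $\F'\in\D(X')$ and compatible with composition. On graded objects they are the sums of the $\eta_w$, tensored with the isomorphisms $C(\alpha(w))\simeq C(w)$.
\end{thm}

\begin{proof}
We identify the two posets, and write $S'$ for the stratum of $X'$ that corresponds to $S$. We proceed in three steps.
\begin{enumerate}[a),wide]
\item The construction of $\Pi$ uses $\Gamma_Q$ only when $Q$ is a cosieve in $P_*$ or $Q=P_{\geq S}$ with $S\in P_*$. It uses $\Lambda_R$ only when $R$ is a cosieve in $P_!$ or $R=P_{\geq T}$ with $T\in P_!$. Let $x$ be a point of a stratum $U$, with $f(x)\in V'$. We claim that for such $Q$ and $R$,
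$$V\in Q\Rightarrow U\in Q\qquad\text{and}\qquad U\in R\Rightarrow V\in R\ .$$
For $P_{\geq S}$ and $P_{\geq T}$ this is the definition of a colored morphism. The definition also shows that $V\in P_*$ implies $U\geq V$, and that $U\in P_!$ implies $V\geq U$. We cannot have both $V\in P_*$ and $U\in P_!$, since then $U=V$. So $V\in P_*$ implies $U\in(P_*)_{\geq V}$, and $U\in P_!$ implies $V\in(P_!)_{\geq U}$. This proves the claim. By base change and conservativity, it follows that $f^*$ preserves $\D^*(Q)$ and that $f_*$ preserves $\D^!(R)$.

\item Let $\mathcal E$ be the stable $\infty$-category of triples $(\G',\G,f^*\G'\to\G)$. The mapping complex from $(\G'_1,\G_1)$ to $(\G'_2,\G_2)$ is
$$\map(\G'_1,\G'_2)\times_{\map(f^*\G'_1,\G_2)}\map(\G_1,\G_2)\ .$$
By a), the composite $f^*\Gamma_Q\G'\to f^*\G'\to\G$ lifts uniquely to $\Gamma_Q\G$. The formula above shows that the resulting triple is the coreflection onto the triples whose two components lie in $\D^*(Q)$. Using $\map(f^*\G_1',\G_2)=\map(\G'_1,f_*\G_2)$, we see in the same way that $\Lambda_R$, applied to each component, is a reflection in $\mathcal E$. The formula also shows that \eqref{eq:orth} holds in $\mathcal E$ for these $Q$ and $R$.

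\item The morphisms of Lemma \ref{lem:descent} and the last two isomorphisms of Lemma \ref{lem:recursion} come from the universal properties of these functors. They therefore exist in $\mathcal E$, and they are invertible because their components are. So the whole construction of $\Pi$ can be performed in $\mathcal E$, compatibly with the two projections. Applying it to $(\F',f^*\F',\id)$ gives the required morphism and its graded objects. For the compatibility with composition, we perform the construction in the category of objects $\G''$, $\G'$, $\G$ equipped with morphisms $g^*\G''\to\G'$ and $f^*\G'\to\G$.\qedhere
\end{enumerate}
\end{proof}

\section{Smooth closures of strata}\label{sec:smooth}

From now on we work over a field, and we assume that the closures of all strata, including $X$, are smooth and connected. We take for $\D(X)$ the category of modules over the motivic cohomology spectrum with coefficients in $\K$ \cite{spitzweck}. For $\K=\Q$ it is equivalent to $\DA_X$ \cite[\S 16]{CD}.

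For a smooth closed subscheme $Y\subset X$ and $p\in\mathbb Z$ we set $\tw{Y,p}=(i_Y)_*\K_Y(-p)[-2p]$. For a stratum $S$ we write $\tw{S,p}$ instead of $\tw{\ov S,p}$. We use the following standard facts.
\begin{enumerate}[(A)]
\item \emph{Purity} \cite{deglise,DJK}. For $Y'\subset Y$ smooth and closed of codimension $c$, the unit and the counit are a restriction morphism $\rho:\tw{Y,p}\to\tw{Y',p}$ and a Gysin morphism $\gamma:\tw{Y',p+c}\to\tw{Y,p}$. Both are compatible with composition and with multiplication by cohomology classes of $Y$.
\item \emph{Excess intersection} \cite[Proposition 3.1.1]{deglise}, \cite[Proposition 4.2.2]{DJK}. Let $Y_1,Y_2\subset Y$ be smooth and closed, with smooth scheme-theoretic intersection. The composite $\rho\circ\gamma$ from $Y_1$ to $Y_2$ through $Y$ equals the composite $\gamma\circ\epsilon(E)\circ\rho$ through $Y_1\cap Y_2$. Here $\epsilon(E)$ is the top Chern class of $E=T_Y/(T_{Y_1}+T_{Y_2})$.
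\item \emph{Vanishing} \cite{MVW}. For $U$ smooth and connected, $H^n(U,\K(m))$ vanishes if $m<0$ or $n>2m$, and $H^\bullet(U,\K(0))$ is $\K$ in degree zero.
\end{enumerate}
By (A), an alternating chain $w=(S_1<\cdots<S_m)$ satisfies
\begin{equation}\label{eq:pw}
e_w\K_X\simeq\tw{S_m,p(w)}\ ,\qquad\text{where}\quad p(w)=\sum_{S_r\in P_*}\big(c(S_r)-c(S_{r-1})\big)\ .
\end{equation}

\subsection{The minimal Postnikov system}
We call $c(S)-2p$ the \emph{level} of $\tw{S,p}$. The filtration by level is modelled on Levine's weight filtration of Tate motives \cite{levine}.

\begin{lem}\label{lem:level}
Let $\tw{S,p}$ and $\tw{T,p'}$ have levels $k$ and $k'$. The complex $\map(\tw{S,p},\tw{T,p'})$ has no cohomology in positive degrees. If $k'\leq k+1$, it vanishes except in the following cases, where it is free of rank one in degree zero:
\begin{enumerate}[1)]
\item $T=S$ and $p'=p$, with generator $\id$;
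\item $T>S$, $c(T)=c(S)+1$ and $p'=p$, with generator $\rho$;
\item $T<S$, $c(T)=c(S)-1$ and $p'=p-1$, with generator $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:map} and (A), the complex is an iterated extension of the $R\Gamma(U,\K(m)[2m])$ for the strata $U\geq S,T$, where $m=p-p'-c(U)+c(T)$. The first claim follows from (C). We also have
$$k'-k=2m+\big(c(U)-c(S)\big)+\big(c(U)-c(T)\big)\ .$$
By (C) only the terms with $m\geq0$ contribute, and then the three summands are nonnegative. If $k'-k\leq1$, this forces $m=0$ and $U\in\{S,T\}$, and we are in one of the three cases. Exactly one stratum $U$ then contributes, and the given morphism restricts to the generator of $H^0(U,\K(0))$.
\end{proof}

Let $\T^k$ be the full subcategory of the sums $\bigoplus\tw{S,p}\otimes A_{S,p}$, where the $\tw{S,p}$ have level $k$ and the $A_{S,p}$ are perfect complexes. By the lemma, $\T^k$ is a finite product of copies of the category of perfect complexes, and $\map(\T^k,\T^{k'})=0$ for $k>k'$. So the $\T^k$ form a semiorthogonal decomposition of the stable subcategory $\T$ that they generate. In other words, every $M\in\T$ has a unique Postnikov system with $G^kM\in\T^k$, and $F^k$ and $G^k$ are exact functors. We get exact functors $\Phi_{S,p}$ from $\T$ to perfect complexes by writing $G^kM=\bigoplus\tw{S,p}\otimes\Phi_{S,p}(M)$.

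\begin{thm}\label{thm:smooth}
\phantom{}
\begin{enumerate}[1)]
\item The object $j_\chi\K$ has a unique Postnikov system with graded objects
$$G^k=\bigoplus_{q-p=k}\ \bigoplus_{c(S)=p+q}\tw{S,p}\otimes A^S_{p,q}$$
for some perfect complexes $A^S_{p,q}$. Its connecting morphisms are sums of terms $\gamma\otimes d'$ and $\rho\otimes d''$, where $d':A^S_{p,q}\to A^T_{p-1,q}[1]$ for $T<S$ and $d'':A^S_{p,q}\to A^T_{p,q+1}[1]$ for $T>S$.
\item The complex $A^S_{p,q}$ is an iterated extension of the complexes $C(w)$, for the alternating chains with $S_m=S$ and $p(w)=p$.
\item Let $\K$ be a field. In any Postnikov system for $j_\chi\K$ whose graded objects are finite sums of shifts of objects $\tw{T,p'}$, the object $\tw{S,p}[-n]$ occurs at least $\dim H^n(A^S_{p,q})$ times.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} and \eqref{eq:pw}, $j_\chi\K$ lies in $\T$. This gives 1), with $A^S_{p,q}=\Phi_{S,p}(j_\chi\K)$, and the form of the connecting morphisms is imposed by Lemma \ref{lem:level}. For 2) we apply the exact functor $\Phi_{S,p}$ to $\Pi(\K_X)$. For 3) we apply it to the given system: $A^S_{p,q}$ is then an iterated extension with one term $\K[-n]$ for each occurrence of $\tw{S,p}[-n]$.
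\end{proof}

\subsection{Optimality of the main theorem}
Any succession of $*$-restrictions and $!$-restrictions of $\K_X$ along a chain of closures gives an object $\tw{S,p}$. The next result thus shows that no general formula in terms of such restrictions has fewer terms than Theorem \ref{thm:main}.

\begin{thm}\label{thm:optimal}
For every finite colored poset $P$ there is a stratification of an affine space, with poset $\hat P$ and smooth closures of strata, such that $w\mapsto(S_m,p(w))$ is injective on alternating chains. For this stratification, every Postnikov system as in Theorem \ref{thm:smooth} 3) contains $e_w\K_X[-n]$ at least $\dim H^n(C(w))$ times, for all $w$ and $n$.
\end{thm}

\begin{proof}
Number the elements $U_1,\ldots,U_N$ of $\hat P$ so that larger elements come first. We construct reduced affine schemes of finite type $Y_s=Z_1\cup\cdots\cup Z_s$, where $Z_r\simeq\mathbb A^{d_r}$ is closed in $Y_s$, starting from $Y_0=\varnothing$. Given $Y_{s-1}$, let $\partial_s$ be the reduced union of the $Z_r$ with $U_r>U_s$. Choose a closed immersion of $\partial_s$ into $Z_s=\mathbb A^{d_s}$, with $d_s>2(d_1+\cdots+d_{s-1})$. Let $Y_s$ be obtained by gluing $Y_{s-1}$ and $Z_s$ along $\partial_s$. Its ring is a fiber product of finitely generated algebras along surjections, and so it is finitely generated.

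By induction, the sets $Z_r\setminus\partial_r$ partition $Y_s$. Each one is dense in $Z_r$, and $Z_r$ is the union of those with $U_{r'}\geq U_r$. Since $U_N$ is the least element, $Y_N=Z_N$ is an affine space, stratified by $\hat P$ with closures $Z_r$.

Now $p(w)=\sum_{S_r\in P_*}(\dim S_{r-1}-\dim S_r)$. As the colors alternate, this is a combination of the $d_s$ with coefficients in $\{0,\pm1\}$. The growth of the $d_s$ ensures that $p(w)$ determines these coefficients. The elements of $P\setminus\{S_m\}$ with a nonzero coefficient are exactly $S_1,\ldots,S_{m-1}$, which proves injectivity. By Theorem \ref{thm:smooth} 2), each $C(w)$ is then isomorphic to the corresponding $A^S_{p,q}$, and we conclude by Theorem \ref{thm:smooth} 3).
\end{proof}

\subsection{Clean stratifications}\label{subsec:clean}
We say that the stratification is \emph{clean} if, in addition, the scheme-theoretic intersections $\ov S\cap\ov T$ are smooth. Every intersection of closures is then a disjoint union of closures. Each poset $\hat P_{\leq\Sigma}$ is a lattice, in which $\ov{S\vee T}$ is the component of $\ov S\cap\ov T$ that contains $\Sigma$.

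Let $I=\{S_1\prec\cdots\prec S_m\}\subset P$ and let $\ov W$ be a component of $\ov{S_1}\cap\cdots\cap\ov{S_m}$. Let $W_0=X_0$ and $W_r=S_1\vee\cdots\vee S_r$ in $\hat P_{\leq W}$. Let $N_{S_r}$ be the normal bundle of $\ov{W_r}$ in $\ov{W_{r-1}}$. We set
$$p(I,W)=\sum_{S_r\in P_*}\big(c(W_r)-c(W_{r-1})\big)\ ,\qquad q(I,W)=\sum_{S_r\in P_!}\big(c(W_r)-c(W_{r-1})\big)\ .$$
Their sum is $c(W)$, and (A) gives $e_I\K_X\simeq\bigoplus_W\tw{W,p(I,W)}$.

Let $(I',W')$ be another such pair, with $I'=I\sqcup\{S\}$ and $W\leq W'$, and let $N'_U$ denote its normal bundles. For $U\in I$, cleanness identifies $N_U$ and $N'_U$ with the images of $T_Y$ and $T_{Y'}$ in $T_X/T_{\ov U}$, for two closures $Y'\subset Y$. So $N'_U$ is a subbundle of $N_U$ over $\ov{W'}$. Let $E$ be the sum of the $N_U/N'_U$ over those $U\in I$ whose color is opposite to that of $S$.

\begin{lem}\label{lem:edges}
In the cube $(e_I\K_X)$, the component between $(I,W)$ and $(I',W')$ is $\epsilon(E)\circ\rho$ if $S\in P_!$, and $\gamma\circ\epsilon(E)$ if $S\in P_*$. The components with $W\not\leq W'$ vanish.
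\end{lem}

\begin{proof}
If $W\not\leq W'$, the supports are disjoint. Otherwise we use induction on the number of elements of $I$ that come after $S$. If there is none, then $E=0$ and the edge is the unit $\rho$ or the counit $\gamma$.

For the induction step we compute the effect of a further functor $e_U$ on a morphism $\varphi$. If $U\in P_!$, then $e_U(\varphi)$ is characterized by $e_U(\varphi)\circ\rho=\rho\circ\varphi$. If $U\in P_*$, it is characterized by $\gamma\circ e_U(\varphi)=\varphi\circ\gamma$. By (A), multiplication by a class is sent to multiplication by its restriction. By (A) and (B) we have
$$\begin{array}{lll}
e_U(\rho)=\rho\ ,& e_U(\gamma)=\gamma\circ\epsilon(N_U/N'_U)&\quad\text{if }U\in P_!\ ,\\[2pt]
e_U(\rho)=\epsilon(N_U/N'_U)\circ\rho\ ,& e_U(\gamma)=\gamma&\quad\text{if }U\in P_*\ .
\end{array}$$
Indeed, $N_U/N'_U$ is the excess bundle of $Y'$ and $Y\cap\ov U$ in $Y$. We conclude by the multiplicativity of $\epsilon$.
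\end{proof}

For $\Sigma\in\hat P$, let $K^\Sigma$ be the complex with basis the subsets $I\subset P_{\leq\Sigma}$, placed in degree $n(I)$, and with differential
\begin{equation}\label{eq:d}
dI=\sum_{S\in P_!\setminus I}\mathrm{sgn}(I,S)\,(I\cup\{S\})+\sum_{S\in P_*\cap I}\mathrm{sgn}(I,S)\,(I\setminus\{S\})\ ,
\end{equation}
where $S$ ranges over $P_{\leq\Sigma}$. We attach to $I$ its join $W$ in $\hat P_{\leq\Sigma}$ and the bidegree $(p(I,W),q(I,W))$. Each term of \eqref{eq:d} lowers $p$ by some $u\geq0$ and raises $q$ by some $v\geq0$. Indeed, with $\delta=c(W')-c(W)$, we have
\begin{equation}\label{eq:uv}
(u,v)=(\rk E,\ \rk E+\delta)\ \text{ if }S\in P_!\ ,\qquad(u,v)=(\rk E+\delta,\ \rk E)\ \text{ if }S\in P_*\ .
\end{equation}
We write $d=\sum d_{u,v}$ accordingly. The component $d_{0,0}$ preserves the join.

\begin{thm}\label{thm:clean}
Assume that the stratification is clean. Then $A^S_{p,q}$ is the complex with basis the subsets $I\subset P_{\leq S}$ of join $S$ and bidegree $(p,q)$, and with differential $d_{0,0}$. The morphisms $d'$ and $d''$ are given by $d_{1,0}$ and $d_{0,1}$.
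\end{thm}

\begin{proof}
Fix $k$, and let $\G$ be the direct sum of the finitely many $\tw{S,p}$ of level $k$ or $k+1$. By Lemma \ref{lem:level}, $\map(\G,\G)$ is a $\K$-algebra concentrated in degree zero. The functor $\map(\G,-)$ thus embeds the thick subcategory generated by $\G$ into the derived category of this algebra.

We apply the exact functor $F^k/F^{k+2}$ to the cube of Proposition \ref{prop:cube}. It keeps the summands of level $k$ or $k+1$ in each vertex, and the corresponding components of each edge. Under the embedding we obtain a cube of modules concentrated in degree zero. This is an ordinary commutative cube, and its total fiber is its total complex. Hence $(F^k/F^{k+2})(j_\chi\K)$ is represented by the total complex of these summands.

An edge raises the level by $u+v$. By \eqref{eq:uv}, the edges with $u+v\leq1$ have $E=0$. By Lemma \ref{lem:edges}, those of type $(0,0)$, $(1,0)$ and $(0,1)$ are $\id$, $\gamma$ and $\rho$ respectively. The summands of level $k+1$ therefore form a subcomplex that lies in $\T^{k+1}$, and the quotient lies in $\T^k$. By uniqueness these are $G^{k+1}$ and $G^k$, both with differential $d_{0,0}$. The connecting morphism is the remaining block $\gamma\otimes d_{1,0}+\rho\otimes d_{0,1}$ of the differential.
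\end{proof}

\begin{rem}\label{rem:tangent}
Without cleanness, $A^S_{p,q}$ is not determined by the colored poset and the codimensions. Let $L_1,L_2,M_1,M_2$ be smooth curves on a smooth complex surface $Y$, any two of which meet only at a point $o$, with $M_1$ transverse to $M_2$. We stratify $X=Y\times\mathbb A^1$ using the $L_s\times\mathbb A^1$ and the point $x=(o,0)$, with color $!$, and the $M_r\times\mathbb A^1$ and $o\times\mathbb A^1$, with color $*$. Let $u$ be the inclusion of the complement of $(M_1\cup M_2)\times\mathbb A^1$. The mixed extension for the coarser stratification without $x$ is
$$\G=\fib\Big(u_*\K\longrightarrow\bigoplus_su_*\K_{(L_s\setminus o)\times\mathbb A^1}\Big)\ ,$$
and $j_\chi\K=\fib(\G\to e_x\G)$. Theorem \ref{thm:main} for the coarser stratification gives $\Phi_{x,1}(\G)=0$, so that $A^x_{1,2}\simeq\Phi_{x,1}(e_x\G)[-1]$. The part of Tate twist $-1$ of $i_x^*u_*\K$ is spanned by the classes of the equations of $M_1$ and $M_2$, and restriction to $L_s$ takes their orders of vanishing. Up to a shift, $A^x_{1,2}$ is thus the cone of the matrix of intersection multiplicities $(M_r\cdot L_s)_o$. Its determinant is $0$ if all pairs are transverse, and $1$ if $M_1$ and $L_1$ are simply tangent and the other pairs are transverse.
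\end{rem}

\section{Localization spectral sequences for bi-arrangements}\label{sec:bi}

We keep the assumptions of \S\ref{sec:smooth}, now over $\mathbb C$ and with $\K=\Q$. We write $H^\bullet(X,j_\chi\Q)$ for the Hodge realization \cite{huber} of the direct image of $j_\chi\Q$ to the point.

\subsection{Relative cohomology on a blow-up}
The following comparison is anticipated in the introduction of \cite{DJ}.

\begin{prop}\label{prop:blowup}
Let $\pi:\widetilde X\to X$ be proper and an isomorphism over $X_0$, with $\widetilde X$ smooth. Assume that $\pi^{-1}(X\setminus X_0)=D_!\cup D_*$ is a simple normal crossing divisor, where $D_!$ and $D_*$ have no common component. Assume that $\pi^{-1}(S)\subset D_!$ for $S\in P_!$ and $\pi^{-1}(S)\subset D_*$ for $S\in P_*$. Then
$$H^\bullet(X,j_\chi\Q)\simeq H^\bullet(\widetilde X\setminus D_*\,,\,D_!\setminus D_*)\ .$$
\end{prop}

\begin{proof}
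Let $v:X_0\hookrightarrow\widetilde X\setminus D_*$ and $u:\widetilde X\setminus D_*\hookrightarrow\widetilde X$, and set $\G=u_*v_!\Q$. Its $!$-restriction to $D_*$ vanishes. Up to a shift, $\G$ is the total fiber of the cube formed by the units for the components of $D_!$, followed by the counits for the components of $D_*$. As in Lemma \ref{lem:edges}, with no excess bundle, the edges in the direction of a component $D$ of $D_!$ are restrictions to $D$. They become invertible on $D$, so the $*$-restriction of $\G$ to $D_!$ vanishes. By proper base change, $\pi_*\G$ satisfies the conditions of Lemma \ref{lem:jchi}. Hence $\pi_*\G\simeq j_\chi\Q$.
\end{proof}

An algebraic bi-arrangement in the sense of \cite{dupont} gives a clean stratification, its colors $\lambda$ and $\mu$ being our $*$ and $!$. Its motive is the relative cohomology of the wonderful model \cite{DCP}, which has one divisor $D_U$ for each irreducible stratum $U$, with the color of $U$. The preimage of a stratum $S$ lies in $D_U$ for every irreducible factor $U$ of $S$. The K\"unneth condition imposed in \cite{dupont} says that one of these factors has the color of $S$. Proposition \ref{prop:blowup} therefore identifies the motive of the bi-arrangement with $H^\bullet(X,j_\chi\Q)$.

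\subsection{The spectral sequence}
The next statement only requires the closures of strata to be smooth.

\begin{coro}\label{coro:ss}
For every coloring there is a spectral sequence of mixed Hodge structures
$$E_1^{n,l}=\bigoplus_{S\in\hat P}\ \bigoplus_{p+q=c(S)}H^{l-2p}(\ov S)(-p)\otimes H^n(A^S_{p,q})\quad\Rightarrow\quad H^{n+l}(X,j_\chi\Q)\ .$$
If $X$ is proper, it degenerates at $E_2$, and $E_2^{n,l}\simeq\gr^W_lH^{n+l}(X,j_\chi\Q)$.
\end{coro}

\begin{proof}
We reorder the system of Theorem \ref{thm:smooth}, as in the theory of weight structures \cite{bondarko}. Refine it so that its graded objects are single terms $\tw{S,p}[-n]$, each occurring $\dim H^n(A^S_{p,q})$ times. By the first claim of Lemma \ref{lem:level}, an extension with subobject $\tw{S,p}[-n]$ and quotient $\tw{T,p'}[-n']$ splits whenever $n'\geq n$. We may thus exchange adjacent terms until they are sorted by $n$, and the terms with a given $n$ then form a direct sum. The resulting Postnikov system gives the spectral sequence. If $X$ is proper, then $E_1^{n,l}$ is pure of weight $l$, which implies the last statement.
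\end{proof}

If every $A^S_{p,q}$ has cohomology only in degree $q-p$, then no reordering is needed and $d_1=\gamma\otimes d'+\rho\otimes d''$. We now show that, for bi-arrangements, this is precisely the case covered by \cite[Theorem 1.3]{dupont}.

\subsection{Exact bi-arrangements}
The Orlik--Solomon bi-complex of \cite[\S 2]{dupont} consists of vector spaces $\mathsf A^S_{p,q}$, for $p+q=c(S)$, and of maps $d'$ and $d''$ that make $\bigoplus_{S\leq\Sigma}\mathsf A^S_{\bullet,\bullet}$ a bi-complex for every $\Sigma$. It is defined inductively from $\mathsf A^{X_0}_{0,0}=\Q$. For $\Sigma\in P_!$, the space $\mathsf A^\Sigma_{p,q}$ is the cokernel of $d''$ from bidegree $(p,q-2)$ to bidegree $(p,q-1)$ in this bi-complex. For $\Sigma\in P_*$, it is the kernel of $d'$ from $(p-1,q)$ to $(p-2,q)$. The bi-arrangement is \emph{exact} if this bi-complex is exact for $d''$ whenever $\Sigma\in P_!$, and exact for $d'$ whenever $\Sigma\in P_*$.

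\begin{prop}\label{prop:exact}
A bi-arrangement is exact if and only if $H^n(A^S_{p,q})=0$ for all $S$, $p$, $q$ and all $n\neq q-p$. In this case, the spaces $H^{q-p}(A^S_{p,q})$ with the maps $d'$ and $(-1)^pd''$ form its Orlik--Solomon bi-complex.
\end{prop}

\begin{proof}
Decomposing the identity $d^2=0$ of $K^\Sigma$ by bidegree, we see that $d'$ and $d''$ induce anticommuting differentials on $\bigoplus_{S\leq\Sigma}H^\bullet(A^S_{\bullet,\bullet})$. Assume that for all $S<\Sigma$ the cohomology is concentrated in degree $q-p$ and agrees with $\mathsf A^S_{p,q}$. By induction it suffices to prove two things at $\Sigma$: the agreement in degree $q-p$, and the equivalence of concentration and exactness. We treat $\Sigma\in P_!$, the other case being dual.

Fix $p$ and let $q=c(\Sigma)-p$. Let $K_p$ be the subquotient of $K^\Sigma$ spanned by the subsets whose first degree is $p$. Since $\Sigma$ is the last element of $P_{\leq\Sigma}$, adding it to a subset does not change the first degree. So $K_p$ is the shifted cone of an isomorphism, and it is acyclic.

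The complex $A^\Sigma_{p,q}$ is a subcomplex of $K_p$. The quotient is filtered by the second degree $q'<q$, with graded pieces $\bigoplus_{S<\Sigma}A^S_{p,q'}$. By the induction hypothesis, it has the same cohomology as the complex
$$B=\Big(\bigoplus_{S<\Sigma}\mathsf A^S_{p,\bullet}\,,\ d''\Big)\ ,$$
where bidegree $(p,q')$ sits in degree $q'-p$. Hence $H^n(A^\Sigma_{p,q})\simeq H^{n-1}(B)$ for all $n$.

For $n=q-p$, this says that $d''$ identifies the cokernel of the last map of $B$ with $H^{q-p}(A^\Sigma_{p,q})$. The latter is thus $\mathsf A^\Sigma_{p,q}$. The maps $d'$ out of it also agree, since they are determined by the bi-complex relation and the surjectivity of $d''$. Finally, the other groups $H^n(A^\Sigma_{p,q})$ vanish if and only if $B$ is exact at all its other terms. For all $p$ together, this is the exactness condition at $\Sigma$.
\end{proof}

For example, take three concurrent lines of color $*$ in a plane, and give the color $!$ to their common point $o$. By Theorem \ref{thm:smooth} 2) we have $A^o_{1,1}\simeq\Q^3$ and $A^o_{0,2}\simeq\Q[-1]$. The second complex lies in degree $1$ rather than $2$, so the Orlik--Solomon bi-complex does not see it.

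\subsection{Projective bi-arrangements}
We end with a closed formula. It extends \cite[Theorem 1.4]{dupont}, which concerns exact bi-arrangements of hyperplanes, to all colorings and to subspaces of any codimension.

\begin{coro}
Let $X=\mathbb P^N$ be stratified by an arrangement of linear subspaces, with any coloring. Let $K(r)$ be the complex with basis the subsets $I\subset P$ whose closures have a nonempty intersection $\ov W$, and such that $p(I,W)\leq r$ and $q(I,W)\leq N-r$. Its differential is \eqref{eq:d}, with the terms outside this basis omitted. Then $H^\bullet(X,j_\chi\Q)$ has only even weights, and
$$\gr^W_{2r}H^{2r+n}(X,j_\chi\Q)\simeq H^n(K(r))\otimes\Q(-r)\ .$$
\end{coro}

\begin{proof}
Proposition \ref{prop:cube} gives a spectral sequence with $E_1^{n,l}=\bigoplus_{n(I)=n}H^{l-2p}(\ov W)(-p)$, where $p=p(I,W)$. By purity it degenerates at $E_2$ and computes the weight-graded pieces. Let $h$ be the hyperplane class. The terms with odd $l$ vanish. For $l=2r$, the summand indexed by $I$ is nonzero if and only if $0\leq r-p\leq N-p-q$, and it is then spanned by $h^{r-p}$. All the bundles $N_U$ are sums of copies of $\mathcal O(1)$, so that $\epsilon(E)=h^{\rk E}$. Restriction and Gysin morphisms between linear subspaces send powers of $h$ to powers of $h$. Lemma \ref{lem:edges} thus identifies $E_1^{\bullet,2r}$ with $K(r)\otimes\Q(-r)$.
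\end{proof}

\end{document}
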